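\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\eg}{eg}
\def\epsilon{\varepsilon}

\title{Flexible List Coloring of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ assign five colors to each vertex of a graph $G$, and call a coloring of some of the vertices \emph{feasible} if it extends to an $L$-coloring of $G$. Flexible list coloring asks for a random $L$-coloring in which every feasible choice has a substantial probability. Robust connectivity was introduced to obtain flexibility from lists as large as the maximum degree, and Bradshaw, Masařík, Novotná, and Stacho found its order of magnitude on surfaces.

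In this paper, we determine how flexibility itself depends on the surface, for lists of constant size. If $G$ is $L$-colorable and has Euler genus $\gamma\geq1$, then there is a random $L$-coloring in which every feasible coloring of $k$ vertices appears with probability $\Omega_k(\gamma^{-k})$. This is tight for every $k$. The dependence on $\gamma$ disappears when the edge-width is $\Omega(\log^2\gamma)$, which answers a question of Dvořák, Norin, and Postle on locally planar graphs. It also disappears after deleting $O(\gamma)$ vertices. The same lower bounds hold for triangle-free graphs with lists of size four, and for graphs of girth at least five with lists of size three.
\end{abstract}

\section{Introduction}

Let $L(v)$ denote a list of colors at each vertex $v$ of a graph $G$. An \emph{$L$-coloring} is a proper coloring $\phi$ with $\phi(v)\in L(v)$ for all $v$. A coloring of a subset of $V(G)$ is \emph{feasible} if it is the restriction of an $L$-coloring of $G$.

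Dvořák, Norin, and Postle~\cite{DNP} call $G$ \emph{weighted $\epsilon$-flexible} for $L$ if, whenever the pairs $(v,c)$ with $c\in L(v)$ receive nonnegative weights, some $L$-coloring uses pairs of at least an $\epsilon$ fraction of the total weight. We will study the following invariant.

\begin{definition}[$k$-flexibility]
For an $L$-colorable graph $G$ and an integer $k\geq1$, let
\[
\epsilon_k(G,L):=\max_{\Phi}\ \min_{\sigma}\ \Pr(\Phi\text{ extends }\sigma),
\]
where $\Phi$ ranges over the random $L$-colorings of $G$, and $\sigma$ ranges over the feasible colorings of at most $k$ vertices.
\end{definition}

If every coloring of a single vertex from its list is feasible, then $G$ is weighted $\epsilon_1(G,L)$-flexible, by linearity of expectation.

One approach to flexibility goes through spanning trees. The \emph{robust connectivity} $\kappa_\rho(G)$ is the largest $\kappa$ such that every vertex set has a $\kappa$ fraction of its elements among the leaves of some spanning tree. Bradshaw, Masařík, and Stacho~\cite{BMS} introduced it to show that, in a non-regular graph of maximum degree $\Delta$ with lists of size $\Delta$, a $\kappa_\rho(G)/(2\Delta)$ fraction of any set of color preferences can be met. Bradshaw, Masařík, Novotná, and Stacho~\cite{BMNS} then proved the tight bound $\kappa_\rho(G)=\Omega(\gamma^{-1/r})$ for $r$-connected graphs of Euler genus $\gamma$, where $r\geq3$. They also showed that the inequality $\kappa_\rho\geq\frac12$ for planar triangulations is equivalent to the Albertson--Berman conjecture on induced forests, which has since been refuted~\cite{CGJ,Jung,Makarov}.

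This approach needs $\Delta$ colors, whereas the natural list sizes on a surface do not depend on $\Delta$. Following Postle and Thomas~\cite{PT}, we say that $L$ is of \emph{type $345$} if one of the following holds:
\begin{itemize}
\item all lists have size $5$;
\item all lists have size $4$, and $G$ is triangle-free;
\item all lists have size $3$, and $G$ has girth at least $5$.
\end{itemize}
Planar graphs are colorable from such lists~\cite{Th94,Th95}. So are graphs of Euler genus $\gamma$ whose \emph{edge-width}, the length of a shortest non-contractible cycle, is $\Omega(\log\gamma)$~\cite{PT}.

Dvořák, Norin, and Postle~\cite{DNP} asked whether these lists also give weighted flexibility, both for planar graphs and for locally planar graphs on other surfaces. They proved that $d$-degenerate graphs are weighted flexible with lists of size $d+2$, which in general requires about $\sqrt\gamma$ colors on a surface. The triangle-free planar case was settled in~\cite{DMMP1}, with the optimal constant found in~\cite{CCZ}. There are also results for planar graphs of girth six~\cite{DMMP2} and for planar graphs without $4$-cycles~\cite{Mas}.

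\subsection{Our Results}

We first give asymptotically tight bounds for $k$-flexibility in terms of Euler genus. There is no assumption on degrees or connectivity.

\begin{theorem}\label{thm:genus}
For every $k\geq1$ there is $c_k>0$ such that the following holds. If $G$ has Euler genus at most $\gamma$ and is colorable from a list assignment $L$ of type $345$, then
\[
\epsilon_k(G,L)\geq c_k(\gamma+1)^{-k}.
\]
Moreover, for every $\gamma\geq231k$, some $L$-colorable graph $G$ of Euler genus at most $\gamma$, with lists of size $5$, has $\epsilon_k(G,L)\leq\lfloor\gamma/(231k)\rfloor^{-k}$.
\end{theorem}

The case $\gamma=0$, $k=1$ is the planar statement asked for in~\cite{DNP}. Our main concern is the effect of the surface. The next theorem answers the question for locally planar graphs, with a constant that does not depend on the surface at all.

\begin{theorem}\label{thm:width}
For every $k\geq1$ there are $c'_k,C_k>0$ such that the following holds. Let $G$ be embedded in a surface of Euler genus $\gamma$ with edge-width at least $C_k\ln^2(\gamma+2)$, and let $L$ be of type $345$. Then every coloring of a single vertex from its list is feasible, and $\epsilon_k(G,L)\geq c'_k$. In particular, when the hypothesis holds for $k=1$, the graph $G$ is weighted $c'_1$-flexible.
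\end{theorem}

Edge-width of order $\log\gamma$ is needed even for colorability~\cite{PT}, so the hypothesis is optimal up to one logarithmic factor.

Kawarabayashi and Thomassen~\cite{KT} proved that deleting $O(\gamma)$ vertices makes a graph of Euler genus $\gamma$ $5$-choosable. We show that, for given lists, the same number of deletions restores flexibility.

\begin{theorem}\label{thm:delete}
There are absolute constants $\epsilon,K>0$ such that the following holds. If $G$ has Euler genus $\gamma$ and $L$ is of type $345$, then there is a set $X$ of at most $K\gamma$ vertices such that $G-X$ is weighted $\epsilon$-flexible for $L$.
\end{theorem}

Our proofs represent $G$ by tangent disks on a hyperbolic surface and color the disks in batches, from large to small. Suppose that a batch does not end near the radius of a disk close to the vertex $v$. We show that the colors chosen so far then affect $v$ only through a bounded number of vertices. Moreover, only a bounded number of batches contain such vertices. The genus enters only through the first batch, which has $O(\gamma+1)$ disks.

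The method combines several known ingredients. The main one is the linear bound on critical graphs of Postle and Thomas~\cite{PT}. Ordering disks by radius to bound weak reachability~\cite{KY} comes from~\cite{DPUY,NPW}, and cutting a packing along a random circle comes from the geometric proof of the separator theorem~\cite{MTTV}. We also use Gromov's short bases~\cite{Gromov} and the random partitions of Calinescu, Karloff, and Rabani~\cite{CKR}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:disks} contains the geometric lemmas, and Section~\ref{sec:scales} constructs the random coloring. We prove Theorems~\ref{thm:genus} and~\ref{thm:delete} in Section~\ref{sec:genus}, and Theorem~\ref{thm:width} in Section~\ref{sec:width}.

\subsection{Preliminaries}

Graphs are finite and simple, and list assignments are of type $345$ unless we say otherwise. We write $\eg(G)$ for the Euler genus of $G$. It is additive over components and is at most $|E(G)|$; see~\cite{MT}.

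If an embedded graph has edge-width greater than $2\rho+1$, then each of its balls of radius $\rho$ induces a planar graph. Indeed, the fundamental cycles of a breadth-first search tree of the ball are contractible, so the ball lifts to the universal cover.

We use two coloring theorems. The first is contained in the main coloring theorem of~\cite[Section 3]{PT}, with each vertex of $X$ taken as a ring; its girth five case rests on~\cite{Postle}.

\begin{theorem}[Postle and Thomas]\label{thm:PT}
There is an absolute constant $C\geq1$ such that the following holds. If $L$ is of type $345$ for $G$ and $X\subseteq V(G)$, then there is a set $W\supseteq X$ with $|W|\leq C(|X|+\eg(G))$ such that every $L$-coloring of $G[X]$ that extends to $G[W]$ also extends to $G$.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Th94,Th95}; see {\cite[Section 2.3]{PT}}]\label{thm:planar}
If $G$ is planar and $L$ is of type $345$, then every coloring of a single vertex from its list is feasible.
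\end{theorem}

Let $\psi$ be an $L$-coloring of $G[T]$. An \emph{obstruction} for $\psi$ is an inclusion-minimal set $Z\subseteq V(G)\setminus T$ such that $\psi$ does not extend to $G[T\cup Z]$. An obstruction induces a nonempty connected graph, and $\psi$ is feasible exactly when it has no obstruction.

For $Y\subseteq Z$, let $\partial Y$ be the set of neighbors of $Y$ in $(T\cup Z)\setminus Y$. Let $H_Y$ be the graph on $Y\cup\partial Y$ formed by the edges with an end in $Y$.

\begin{lemma}\label{lem:expand}
If $Z$ is an obstruction and $Y\subseteq Z$, then $|Y|\leq C(|\partial Y|+\eg(H_Y))$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:PT} to $H_Y$ and $\partial Y$, obtaining $W$. It suffices to show that $Y\subseteq W$, so suppose that $y\in Y\setminus W$. By minimality, $\psi$ extends to a coloring of $(T\cup Z)\setminus\{y\}$. This colors $H_Y[W]$, so its restriction to $\partial Y$ extends to $H_Y$. Recoloring $Y$ accordingly extends $\psi$ to $T\cup Z$, a contradiction.
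\end{proof}

Suppose that $T=\{v\}$. Then $G[Z\cup\{v\}]$ is nonplanar by Theorem~\ref{thm:planar}, and Lemma~\ref{lem:expand} with $Y=Z$ gives
\begin{equation}\label{eq:single}
|Z\cup\{v\}|\leq 3C\,\eg(G[Z\cup\{v\}]).
\end{equation}

\section{Disk Models on Surfaces}\label{sec:disks}

A \emph{disk model} of $G$ consists of a closed surface $\Sigma$ of constant curvature $-1$ and an embedded closed hyperbolic disk $D_v\subseteq\Sigma$ for each vertex $v$. The disks have disjoint interiors, and the disks of the ends of each edge $e$ are tangent at a point $p_e$. We write $x_v$ for the center of $D_v$ and $r_v$ for its radius, which we also call the radius of $v$. Joining centers through the points $p_e$ embeds $G$ in $\Sigma$. Subgraphs inherit disk models.

The Koebe--Andreev--Thurston theorem gives a disk model for every simplicial triangulation of a closed surface of negative Euler characteristic~\cite{Stephenson,Thurston}. For a non-orientable surface, one applies it to the orientable double cover, where the covering involution is an isometry by the uniqueness part of the theorem.

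Every graph $G$ is a subgraph of a simplicial triangulation of a surface of Euler genus $\eg(G)+4$. Hence, by the Gauss--Bonnet formula, if $\eg(G)\leq\gamma$ then $G$ has a disk model with
\begin{equation}\label{eq:area}
\operatorname{area}(\Sigma)\leq2\pi(\gamma+2).
\end{equation}

For the rest of this section, we fix a disk model of $G$. Let $B(x,R)$ be the closed ball in $\Sigma$ with center $x$ and radius $R$. Let $V(x,R)$ be the set of vertices whose disks meet this ball, and let
\[
S_\theta:=\{v\in V(G):r_v\geq\theta\}.
\]
None of the constants in this section depends on $\Sigma$.

\begin{lemma}\label{lem:area}
If $0<\theta\leq1$ and $t\geq0$, then $B(x,(t+2)\theta)$ has area at most $\pi\theta^2e^{2t+4}$, and
\[
\sum_{v\in V(x,t\theta)}\min(r_v,\theta)^2\leq\theta^2e^{2t+4}.
\]
In particular, $|S_\theta\cap V(x,t\theta)|\leq e^{2t+4}$.
\end{lemma}

\begin{proof}
A ball of radius $R$ has area at most $2\pi(\cosh R-1)\leq\pi R^2e^R$. Since $(t+2)^2\leq e^{t+2}$, the first statement follows. If $v\in V(x,t\theta)$, then $D_v$ contains a disk of radius $\min(r_v,\theta)$ that meets $B(x,t\theta)$. These disks lie in $B(x,(t+2)\theta)$, have disjoint interiors, and have areas at least $\pi\min(r_v,\theta)^2$.
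\end{proof}

Let $R_d(v)$ be the set of vertices $u$ with $r_u<1$ that are joined to $v$ by a path of at most $d$ edges on which no radius exceeds $r_u$. Paths of length zero are allowed. The next lemma adapts an argument from~\cite{DPUY,NPW}.

\begin{lemma}\label{lem:reach}
For every $d$ there is an integer $w(d)$ such that $|R_d(v)|\leq w(d)$ for all $v$.
\end{lemma}

\begin{proof}
Consider such a path from $v$ to $u$. Let $u_0=v$, and let $u_{j+1}$ be the first vertex after $u_j$ whose radius is at least $r_{u_j}$. This sequence reaches $u$ within $d$ steps. With $\theta=r_{u_j}<1$, we have $u_{j+1}\in S_\theta\cap V(x_{u_j},2d\theta)$. By Lemma~\ref{lem:area}, each step has at most $e^{4d+4}$ choices.
\end{proof}

Next, we bound the genus that can be seen near one point. This is what will make our constants independent of the surface.

\begin{lemma}\label{lem:localgenus}
Let $0<\theta\leq1$ and $t\geq0$. If $H$ is a subgraph of $G$ with $p_e\in B(x,t\theta)$ for all $e\in E(H)$, then $\eg(H)\leq2e^{2t+4}$.
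\end{lemma}

\begin{proof}
We use homology with coefficients in $\mathbb Z_2$. Let $\Gamma\subseteq H_1(\Sigma)$ be spanned by the cycles of $H$. The total Euler genus of a regular neighborhood of $H$ equals the rank of its intersection form, and this form factors through $\Gamma$. Hence $\eg(H)\leq\dim\Gamma$.

For each edge $e$ of $H$, fix a path of length at most $t\theta$ from $x$ to $p_e$. For edges $e,f$ at a vertex $u$, let $[e,f]_u$ be the class of the loop that goes from $x$ to $p_e$, then through $D_u$ to $p_f$, and then back to $x$. Every element of $\Gamma$ is a sum of such classes, and $[e,f]_u+[f,g]_u=[e,g]_u$. Let $\ell=2t+4$, and let $\Gamma_0$ be spanned by the loops at $x$ of length at most $\ell$. If $p_e$ and $p_f$ are within distance $4\theta$ inside $D_u$, then $[e,f]_u\in\Gamma_0$. This always happens when $r_u<\theta$.

For $u\in S_\theta$, choose a maximal set $E_u$ of edges of $H$ at $u$ whose tangency points are pairwise more than $4\theta$ apart inside $D_u$. Modulo $\Gamma_0$, the classes at $u$ span a space of dimension at most $|E_u|$. Inscribe in $D_u$ a disk of radius $\theta$ at each of these tangency points. Over all $u$, the inscribed disks have disjoint interiors and lie in $B(x,(t+2)\theta)$. Therefore
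\[
\dim\Gamma\leq\dim\Gamma_0+e^{2t+4}.
\]

To bound $\dim\Gamma_0$, we use a short basis, as in~\cite{Gromov}. Lift $x$ to a point $o$ of the hyperbolic plane, and write $|g|=\operatorname{dist}(o,go)$ for a deck transformation $g$. Choose $g_1,g_2,\dots$ greedily, so that $|g_j|$ is minimum subject to the class of $g_j$ lying outside the span of the earlier classes. Those with $|g_j|\leq\ell$ give a basis of $\Gamma_0$.

Take two of them with $i<j$, and put $a=|g_i|$ and $b=|g_j|$, so that $0<a\leq b\leq\ell$. The choice of $g_j$ gives $\operatorname{dist}(g_io,g_jo)=|g_i^{-1}g_j|\geq b$. By the hyperbolic law of cosines, the angle $\alpha$ at $o$ between $g_io$ and $g_jo$ satisfies
\[
1-\cos\alpha\geq\frac{\cosh b-\cosh(b-a)}{\sinh a\sinh b}
=\frac{\sinh(b-a/2)}{\cosh(a/2)\sinh b}\geq\frac1{2\cosh^2(b/2)}.
\]
Thus $\alpha\geq1/\cosh(b/2)\geq e^{-\ell/2}$. It follows that $\dim\Gamma_0\leq2\pi e^{t+2}\leq e^{2t+4}$.
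\end{proof}

We can now prove the main lemma of this section. Given an integer $N$, we call a vertex $v\notin S_\theta$ \emph{$\theta$-clean} if every vertex joined to $v$ by a path of at most $N$ edges in $G-S_\theta$ has radius less than $\theta/N$. This includes $v$ itself.

\begin{lemma}\label{lem:local}
For every $q\geq1$ there is an integer $N=N(q)\geq2$ with the following property. Let $0<\theta\leq1$, let $T\supseteq S_\theta$, and let $Z$ be an obstruction for an $L$-coloring of $G[T]$. Suppose that $v\in T\setminus S_\theta$ is $\theta$-clean and has a neighbor in $Z$, and that
\begin{equation}\label{eq:sparse}
|(T\setminus S_\theta)\cap V(x_v,t\theta)|\leq qe^{3t}\qquad\text{for all }t\geq1.
\end{equation}
Then $|Z|<N$, and every neighbor of $Z$ belongs to $V(x_v,2\theta)$.
\end{lemma}

\begin{proof}
For integers $t\geq1$, let $n(t)=|Z\cap V(x_v,t\theta)|$. We first bound $n(2)$ in terms of $q$, without using cleanness.

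Fix $t$, and let $s\in[t,t+1]$. Let $Y_s$ consist of the vertices of $Z$ whose disks lie in the open ball of radius $s\theta$ about $x_v$. Let $X_s$ consist of the vertices of $Z$ whose disks contain a point at distance exactly $s\theta$ from $x_v$. Then $n(t)\leq|Y_s|+|X_s|$, and
\[
\partial Y_s\subseteq X_s\cup\bigl(T\cap V(x_v,(t+1)\theta)\bigr).
\]
By Lemma~\ref{lem:area} and~\eqref{eq:sparse}, the second set has at most $e^{2t+6}+qe^{3t+3}$ vertices. By Lemma~\ref{lem:localgenus}, $\eg(H_{Y_s})\leq2e^{2t+6}$. Hence Lemma~\ref{lem:expand} gives
\[
n(t)\leq(C+1)|X_s|+C(q+3)e^{3t+6}.
\]

A vertex $z\in Z$ has $r_z<\theta$, and it belongs to $X_s$ for a set of values $s$ of length at most $2r_z/\theta$. By averaging over $s$ and applying the Cauchy--Schwarz inequality and Lemma~\ref{lem:area}, we find an $s$ with
\[
|X_s|\leq\frac2\theta\sum_{z\in Z\cap V(x_v,(t+1)\theta)}r_z\leq2\sqrt{n(t+1)\,e^{2t+6}}.
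\]
Let $U=\sup_t n(t)e^{-3t}$, which is finite because $Z$ is finite. The last two inequalities imply
\[
U\leq2(C+1)e^5\sqrt U+C(q+3)e^6.
\]
So $U$ is bounded in terms of $q$, and we may choose $N=N(q)\geq2$ with $n(2)\leq e^6U<N$.

Suppose that $|Z|\geq N$. As $Z\cup\{v\}$ induces a connected graph, $N$ vertices of $Z$ can be reached from $v$ by paths of at most $N$ edges through $Z$. Since $v$ is clean, all radii on these paths are less than $\theta/N$. Thus these $N$ vertices belong to $V(x_v,2\theta)$, contradicting $n(2)<N$.

Hence $|Z|<N$, and all vertices of $Z\cup\{v\}$ have radius less than $\theta/N$. Their disks therefore lie in $B(x_v,2\theta)$, which proves the last statement.
\end{proof}

\section{Coloring Across Scales}\label{sec:scales}

In this section, we reduce flexibility to the problem of coloring the large disks.

\begin{proposition}\label{prop:main}
For every $k\geq1$ there are constants $\theta_*\in(0,1)$ and $p>0$ with the following property. Let $G$ have a disk model, let $L$ be of type $345$, and let $S=S_{\theta_*}$. For $F\subseteq V(G)$, put
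\[
Q(F):=S\cap\bigcup_{v\in F}V(x_v,2).
\]
Then for every feasible coloring $\psi$ of $S$, there is a random $L$-coloring $\Phi_\psi$ of $G$ such that
\[
\Pr(\Phi_\psi\text{ agrees with }\phi\text{ on }F)\geq p
\]
whenever $|F|\leq k$ and $\phi$ is an $L$-coloring of $G$ that agrees with $\psi$ on $Q(F)$.
\end{proposition}

\begin{proof}
We choose the following constants, in this order:
\[
q=3000k,\quad N=N(q),\quad w=w(2N),\quad M=2kw,\quad\Lambda=N^M,\quad\theta_*=1/\Lambda,\quad\beta=8+4\ln\Lambda.
\]
Here $N$ and $w$ come from Lemmas~\ref{lem:local} and~\ref{lem:reach}. Note that $q>ke^8$.

Choose $\xi\in\{0,\dots,M-1\}$ uniformly at random. For $i\geq0$, let $\theta_i=N^{-(iM+\xi)}$, and write $S_i$ for $S_{\theta_i}$. We have $S_0\subseteq S$, and $S_i=V(G)$ for large $i$. We will construct feasible colorings $\psi_i$ of $S_i$, each extending the previous one, and let $\Phi_\psi$ be the last of them. We start with $\psi_0=\psi|_{S_0}$.

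Given $\psi_{i-1}$, we obtain $\psi_i$ as follows.
\begin{enumerate}
\item[($\star$)] Independently, \emph{mark} each vertex of $S_i\setminus S_{i-1}$ with probability $\frac12$, and give it a uniformly random tentative color from its list. Call two vertices \emph{close} if their disks are within distance $\beta\theta_{i-1}$. The components of the closeness relation on the marked vertices are \emph{clusters}.

\emph{Accept} a cluster if it has at most $q$ vertices, all of its vertices are $\theta_{i-1}$-clean, and its tentative colors together with $\psi_{i-1}$ form a feasible coloring.

Let $\psi_i$ be a feasible coloring of $S_i$ that extends $\psi_{i-1}$ and the tentative colors of all accepted clusters.
\end{enumerate}
Clusters are tested one at a time, so we must show that the last instruction can be carried out.

\begin{claim}\label{cl:joint}
The coloring $\psi_{i-1}$ and the tentative colors of all accepted clusters together form a feasible coloring.
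\end{claim}

Write $\theta=\theta_{i-1}$, and let $T$ consist of $S_{i-1}$ and the accepted vertices. Adjacent accepted vertices lie in the same cluster, so our coloring of $G[T]$ is proper.

We check~\eqref{eq:sparse} about any point $x$. If $t\leq\beta/2$, then the accepted vertices in $V(x,t\theta)$ are pairwise close, so there are at most $q$ of them. Suppose that $t>\beta/2$. Accepted vertices have radius at least $\theta/\Lambda$, so by Lemma~\ref{lem:area}, at most $\Lambda^2e^{2t+4}\leq e^{3t}$ of them belong to $V(x,t\theta)$.

Now suppose that $Z$ is an obstruction. Since $\psi_{i-1}$ is feasible, $Z$ has an accepted neighbor $v$, and $v$ is $\theta$-clean. By Lemma~\ref{lem:local}, every accepted neighbor of $Z$ is close to $v$, and so lies in the cluster of $v$. Then $Z$ contradicts the acceptance of this cluster. This proves Claim~\ref{cl:joint}.

\medskip
The procedure does not depend on $F$ or $\phi$. We now fix them and analyze it. Let $\sigma=\phi|_F$, and let $R=\bigcup_{v\in F}R_{2N}(v)$, so that $|R|\leq kw$.

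Call a vertex \emph{critical} if its radius lies in $[\theta_i/N,\theta_i)$ for some $i\geq0$. A vertex of radius less than $1$ is critical for exactly one value of $\xi$. Hence, with probability at least $1-kw/M=\frac12$, no vertex of $R$ is critical. From now on we condition on such a value of $\xi$. It has the following consequence, for every $i\geq0$.
\begin{enumerate}
\item[($\star\star$)] If $u$ is joined to a vertex $v\in F$ by a path of at most $N$ edges in $G-S_i$, then $u$ is $\theta_i$-clean.
\end{enumerate}
Indeed, otherwise a walk of at most $2N$ edges in $G-S_i$ leads from $v$ to a vertex of radius at least $\theta_i/N$. A vertex of largest radius on this walk is critical and belongs to $R_{2N}(v)$.

Let $Q_i$ be the set of vertices $u\in S_i$ that are joined to some $v\in F$ by a path of at most $N$ edges that meets $S_i$ only in $u$. In particular, $F\cap S_i\subseteq Q_i$. If such a path has positive length, then $v$ is $\theta_i$-clean by ($\star\star$), so all vertices of the path except $u$ have radius less than $\theta_i/N$. In either case $u\in V(x_v,2\theta_i)$. Therefore
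\[
|Q_i|\leq ke^8<q\qquad\text{and}\qquad Q_0\subseteq Q(F).
\]
Let $I_i$ be the event that some $L$-coloring of $G$ extends both $\psi_i$ and $\sigma$.

\begin{claim}\label{cl:transfer}
If $\psi_i$ agrees on $Q_i$ with an $L$-coloring $\phi'$ of $G$ that extends $\sigma$, then $I_i$ holds.
\end{claim}

The set $Q_i$ contains $F\cap S_i$ and all neighbors in $S_i$ of $F\setminus S_i$. So $\psi_i$ and $\sigma$ together give a proper coloring of $G[T]$, where $T=S_i\cup F$. Suppose that it has an obstruction $Z$.

Since $\psi_i$ is feasible, $Z$ has a neighbor $v\in F\setminus S_i$, and $v$ is $\theta_i$-clean by ($\star\star$). Condition~\eqref{eq:sparse} holds because $|T\setminus S_i|\leq k$. By Lemma~\ref{lem:local}, $|Z|<N$, so every neighbor of $Z$ in $S_i$ belongs to $Q_i$. Thus our coloring agrees with $\phi'$ on all neighbors of $Z$ in $T$, and we may color $Z$ by $\phi'$. This contradiction proves Claim~\ref{cl:transfer}.

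\medskip
By Claim~\ref{cl:transfer} and the hypothesis on $\phi$, the event $I_0$ holds. Now let $i\geq1$, and condition on any history of the first $i-1$ steps for which $I_{i-1}$ holds. Fix an $L$-coloring $\phi'$ that extends $\psi_{i-1}$ and $\sigma$. Let $A_i=Q_i\setminus S_{i-1}$, a set that depends only on $F$ and $\xi$.

If $A_i=\emptyset$, then $\psi_i$ agrees with $\phi'$ on $Q_i$, and $I_i$ holds with certainty.

Otherwise, consider the event that every vertex of $A_i$ is marked and receives its color under $\phi'$, while no other marked vertex is close to a vertex of $A_i$. By Lemma~\ref{lem:area}, a vertex of $A_i$ is close to at most $\Lambda^2e^{2\beta+6}$ vertices of $S_i\setminus S_{i-1}$. So this event has probability at least
\[
p_0:=10^{-q}\,2^{-q\Lambda^2e^{2\beta+6}}.
\]
When it occurs, $A_i$ is a union of clusters. Each of them has at most $q$ vertices. Its vertices are $\theta_{i-1}$-clean by ($\star\star$), because the paths that define $A_i$ avoid $S_{i-1}$. Finally, $\phi'$ shows that its colors are feasible together with $\psi_{i-1}$. Hence all these clusters are accepted, $\psi_i$ agrees with $\phi'$ on $Q_i$, and $I_i$ holds by Claim~\ref{cl:transfer}.

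A vertex of $A_i$ has radius less than $1$ and is the largest vertex on its defining path, so $A_i\subseteq R$. The sets $A_i\subseteq S_i\setminus S_{i-1}$ are disjoint, so at most $kw$ of them are nonempty. Therefore all the events $I_i$ hold with conditional probability at least $p_0^{kw}$, and then $\Phi_\psi$ extends $\sigma$. We may take $p=\frac12p_0^{kw}$.
\end{proof}

\section{Graphs of Bounded Genus}\label{sec:genus}

We now choose the coloring of the large disks. Throughout this section and the next, we use a disk model that satisfies~\eqref{eq:area}, together with the notation of Proposition~\ref{prop:main}. By comparing areas and using Lemma~\ref{lem:area} with $\theta=1$, we have
\begin{equation}\label{eq:sizes}
|S|\leq\frac{2(\gamma+2)}{\theta_*^2}\qquad\text{and}\qquad|S\cap V(x,t)|\leq\frac{e^{2t+4}}{\theta_*^2}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:genus}]
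If $S=\emptyset$, then Proposition~\ref{prop:main} gives $\epsilon_k(G,L)\geq p$. Otherwise, take a maximal family of disks of radius $\theta_*$ with disjoint interiors, each contained in some $D_u$ with $u\in S$. Let $y_1,\dots,y_J$ be their centers. By~\eqref{eq:area}, $J\leq2(\gamma+2)/\theta_*^2$. Put $U_j=S\cap V(y_j,7)$.

We claim that every set $Q(\{v\})$ is contained in some $U_j$. We may assume that it contains a vertex $u$. Then $D_u$ contains a disk of radius $\theta_*$ whose center is within distance $2+\theta_*$ of $x_v$. By maximality, this center is within distance $2\theta_*$ of some $y_j$. So $\operatorname{dist}(x_v,y_j)\leq5$, and the claim follows.

Choose $j_1,\dots,j_k\in\{1,\dots,J\}$ independently and uniformly. Give each vertex of $U_{j_1}\cup\dots\cup U_{j_k}$ an independent, uniformly random color from its list. If the result is feasible, extend it to a feasible coloring $\psi$ of $S$; otherwise, let $\psi$ be any feasible coloring of $S$. Finally, sample $\Phi_\psi$.

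Let $\sigma$ be a feasible coloring of a set $F$ of at most $k$ vertices, and let $\phi$ be an $L$-coloring that extends it. With probability at least $J^{-k}$, the chosen sets cover $Q(F)$. Given this, by~\eqref{eq:sizes}, their random colors agree with $\phi$ with probability at least $5^{-ke^{18}/\theta_*^2}$. In that case $\psi$ agrees with $\phi$ on $Q(F)$. Hence
\[
\epsilon_k(G,L)\geq p\,5^{-ke^{18}/\theta_*^2}J^{-k}\geq c_k(\gamma+1)^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
If $\gamma=0$, we take $X=\emptyset$ and use Theorems~\ref{thm:genus} and~\ref{thm:planar}. So let $\gamma\geq1$, and apply Proposition~\ref{prop:main} with $k=1$.

Take a maximal family of disjoint sets of the form $Z\cup\{v\}$, where $Z$ is an obstruction for a coloring of the single vertex $v$. By~\eqref{eq:single} and the additivity of Euler genus, their union has at most $3C\gamma$ vertices. Let $X$ consist of this union and $S$. Then $|X|=O(\gamma)$ by~\eqref{eq:sizes}.

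By maximality, every coloring of a single vertex of $G-X$ from its list is feasible in $G-X$. The inherited disk model of $G-X$ has no disk of radius at least $\theta_*$. Proposition~\ref{prop:main} therefore gives $\epsilon_1(G-X,L)\geq p$.
\end{proof}

The linear bound in Theorem~\ref{thm:delete} cannot be improved, as disjoint copies of $K_6$ with equal lists show. We finish this section by showing that Theorem~\ref{thm:genus} is also tight. The construction uses the sequential encoding of the constraint ``at most one'' from~\cite{Sinz}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:genus}]
Let $n=\lfloor\gamma/(231k)\rfloor$. On Boolean variables $a_1,\dots,a_n,b_1,\dots,b_n$, consider the clauses
\[
a_i\Rightarrow b_i\quad(i\leq n),\qquad b_i\Rightarrow b_{i+1}\quad(i<n),\qquad b_i\Rightarrow\neg a_{i+1}\quad(i<n).
\]
Each $a_i$ is true in some satisfying assignment, but no two of them are true together.

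Represent each variable by a vertex with two private colors, standing for its truth values. A clause forbids one pair of colors on two variable vertices. Represent it by a new vertex adjacent to both, with this pair as its list. The resulting graph has at most $5n$ vertices and $6n$ edges, and its list colorings project exactly onto the satisfying assignments.

Now add three new colors to each of these lists. For each new color $c$ at a vertex $v$, join $v$ completely to a new copy of $K_5$, all of whose lists consist of $c$ and the same four further new colors. This copy can be colored exactly when $v$ does not receive $c$. All lists now have size $5$, and there are at most $6n+45\cdot5n=231n$ edges.

Let $G$ be the disjoint union of $k$ such graphs, so that $\eg(G)\leq|E(G)|\leq\gamma$. Setting one variable $a_i$ true in each of them gives $n^k$ feasible colorings of $k$ vertices, and no $L$-coloring extends two of these. Hence $\epsilon_k(G,L)\leq n^{-k}$.
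\end{proof}

\section{Locally Planar Graphs}\label{sec:width}

For Theorem~\ref{thm:width}, we color the large disks in a different way. They lie in a subgraph with $O(\gamma+1)$ vertices that determines which of their colorings are feasible. We split this subgraph at random into planar parts, and we apply Theorem~\ref{thm:genus} with $\gamma=0$ to each part. To combine the parts, we use the following version of the logarithmic distance argument of~\cite{PT}. In this section, distances and balls refer to the graph metric.

\begin{lemma}\label{lem:distance}
Let $n\geq2$ and $\rho=\lceil2C\ln n\rceil+1$. Let $H$ be an embedded graph with at most $n$ vertices and edge-width greater than $2\rho+1$. If $Z$ is an obstruction in $H$ for an $L$-coloring of $H[T]$, then every vertex of $Z$ is within distance $\rho$ of $T$.
\end{lemma}

\begin{proof}
Suppose that $z\in Z$ is farther than $\rho$ from $T$. Let $Y_j$ be the set of vertices of $Z$ within distance $j$ of $z$. For $j<\rho$, the graph $H_{Y_j}$ lies in a ball of radius $\rho$, so it is planar. Also $\partial Y_j\subseteq Y_{j+1}\setminus Y_j$. Lemma~\ref{lem:expand} gives $|Y_{j+1}|\geq(1+1/C)|Y_j|$. Thus $|Y_\rho|\geq e^{\rho/(2C)}>n$, a contradiction.
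\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Put
\[
m=\left\lceil\frac{ke^8}{\theta_*^2}\right\rceil,\qquad
n=\left\lceil3C\Bigl(\frac{2(\gamma+2)}{\theta_*^2}+\gamma\Bigr)\right\rceil,\qquad
\rho=\lceil2C\ln n\rceil+1,\qquad
h=\lceil4m(\rho+1)(1+\ln n)\rceil.
\]
Since $h=O_k(\ln^2(\gamma+2))$, we may choose $C_k$ so that the given embedding has edge-width at least $4h$. This bound passes to all subgraphs. The given embedding need not be related to the disk model.

Suppose that $Z$ is an obstruction for a coloring of a single vertex $v$. By~\eqref{eq:single}, the graph $G[Z\cup\{v\}]$ has at most $n$ vertices. By Lemma~\ref{lem:distance}, it has radius at most $\rho$, so it is planar. This contradicts Theorem~\ref{thm:planar}, and the first statement follows.

Apply Theorem~\ref{thm:PT} to $G$ and $S$, and let $H=G[W]$. By~\eqref{eq:sizes}, $H$ has at most $n$ vertices. We partition $V(H)$ as in~\cite{CKR}. Choose $h'\in\{h,\dots,2h-1\}$ and an ordering of $V(H)$, both uniformly at random. Assign each vertex to the first vertex within distance $h'$ of it in $H$, and let the parts be the classes of this assignment. Each part lies in a ball of radius at most $2h-1$, so it induces a planar graph.

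Call a vertex $u$ \emph{inner} if its ball of radius $\rho+1$ in $H$ is contained in one part. To estimate the probability of this, list the vertices by nondecreasing distance from $u$, and consider the first vertex in the random ordering that is within distance $h'+\rho+1$ of $u$. If it is within distance $h'-\rho-1$, then $u$ is inner. For the $j$th listed vertex to be this first vertex and be farther away, $h'$ must take one of at most $2(\rho+1)$ values, and that vertex must precede the $j-1$ vertices listed before it. Hence
\[
\Pr(u\text{ is not inner})\leq\frac{2(\rho+1)}h\sum_{j=1}^n\frac1j\leq\frac1{2m}.
\]

For each part $P$, independently sample an $L$-coloring $\Phi_P$ of $H[P]$ that attains $\epsilon_m(H[P],L)$. By Theorem~\ref{thm:genus}, this value is at least $c_m$, where we may assume that $c_m\leq1$. Let $T$ be the set of inner vertices, and color each of them as in its part. This coloring of $H[T]$ is proper, since all neighbors of an inner vertex lie in its part.

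We claim that it extends to $H$. Otherwise, let $Z$ be an obstruction. By Lemma~\ref{lem:distance}, each $z\in Z$ is within distance $\rho$ of an inner vertex, so $z$ and all its neighbors lie in the same part. Since $H[Z]$ is connected, $Z$ and all its neighbors lie in a single part $P$. Then $\Phi_P$ extends our coloring to $Z$, a contradiction.

Extend the coloring to $H$, and let $\psi$ be its restriction to $S$. By the choice of $W$, the coloring $\psi$ is feasible in $G$. Sample $\Phi_\psi$.

Let $\phi$ be an $L$-coloring of $G$, and let $|F|\leq k$. By~\eqref{eq:sizes}, $|Q(F)|\leq m$, so all vertices of $Q(F)$ are inner with probability at least $\frac12$. Fix a partition for which this happens. At most $m$ parts meet $Q(F)$. For each of them, $\Phi_P$ agrees with $\phi$ on $P\cap Q(F)$ with probability at least $c_m$, independently. So $\psi$ agrees with $\phi$ on $Q(F)$ with probability at least $\frac12c_m^m$ overall. Proposition~\ref{prop:main} now gives $\epsilon_k(G,L)\geq\frac12p\,c_m^m$.
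\end{proof}

\section{Conclusions}

We have determined the order of the $k$-flexibility of graphs of Euler genus $\gamma$ with lists of size five, and we have shown that the whole loss is caused by $O(\gamma)$ vertices. The argument uses no property of list coloring beyond Theorems~\ref{thm:PT} and~\ref{thm:planar}, the boundedness of the lists, and the fact that constraints lie on edges. It may therefore apply to other local problems on surfaces. It does not improve the known bounds on robust connectivity or on induced forests.

Theorem~\ref{thm:width} falls short of the edge-width that suffices for colorability. One logarithm comes from Lemma~\ref{lem:distance} and the other from the random partition.

\begin{question}
Does Theorem~\ref{thm:width} hold when the edge-width is at least $C_k\ln(\gamma+2)$?
\end{question}

Our constants are extremely small. Also, step ($\star$) asks for an extension of a large partial coloring, so the proof does not give an efficient algorithm.

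\begin{question}
On a fixed surface, can a random coloring as in Theorem~\ref{thm:genus} be sampled in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMNS} P.~Bradshaw, T.~Masařík, J.~Novotná, and L.~Stacho. Robust connectivity of graphs on surfaces. arXiv:2104.12030, 2021.

\bibitem{BMS} P.~Bradshaw, T.~Masařík, and L.~Stacho. Flexible list colorings in graphs with special degeneracy conditions. In \emph{Proc. ISAAC}, 2020.

\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{CCZ} S.~Cambie, W.~Cames van Batenburg, and X.~Zhu. List packing for graphs with small arboricity. arXiv:2611.24832, 2026.

\bibitem{CGJ} W.~Cames van Batenburg, J.~Goedgebeur, and J.~Jooken. Counterexamples to the Albertson--Berman conjecture: minimum order, connectivity and an improved ratio bound. arXiv:2608.23260, 2026.

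\bibitem{DMMP1} Z.~Dvořák, T.~Masařík, J.~Musílek, and O.~Pangrác. Flexibility of triangle-free planar graphs. arXiv:1902.02971, 2019.

\bibitem{DMMP2} Z.~Dvořák, T.~Masařík, J.~Musílek, and O.~Pangrác. Flexibility of planar graphs of girth at least six. arXiv:1902.04069, 2019.

\bibitem{DNP} Z.~Dvořák, S.~Norin, and L.~Postle. List coloring with requests. \emph{J. Graph Theory} 92, 2019. arXiv:1612.08698.

\bibitem{DPUY} Z.~Dvořák, J.~Pekárek, T.~Ueckerdt, and Y.~Yuditsky. Weak coloring numbers of intersection graphs. In \emph{Proc. SoCG}, 2022.

\bibitem{Gromov} M.~Gromov. Almost flat manifolds. \emph{J. Differential Geom.} 13, 1978.

\bibitem{Jung} H.~Jung. A 15/31 counterexample family to the Albertson--Berman conjecture. arXiv:2608.17350, 2026.

\bibitem{KT} K.~Kawarabayashi and C.~Thomassen. From the plane to higher surfaces. \emph{J. Combin. Theory Ser. B} 102, 2012.

\bibitem{KY} H.~A. Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order} 20, 2003.

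\bibitem{Makarov} M.~Makarov. A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs. arXiv:2608.13964, 2026.

\bibitem{Mas} T.~Masařík. Flexibility of planar graphs without 4-cycles. arXiv:1903.01460, 2019.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{NPW} J.~Nederlof, M.~Pilipczuk, and K.~Węgrzycki. Bounding generalized coloring numbers of planar graphs using coin models. arXiv:2201.09340, 2022.

\bibitem{Postle} L.~Postle. 3 list coloring graphs of girth at least five on surfaces. arXiv:1710.06898, 2017.

\bibitem{PT} L.~Postle and R.~Thomas. Hyperbolic families and coloring graphs on surfaces. \emph{Trans. Amer. Math. Soc. Ser. B} 5, 2018. arXiv:1609.06749.

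\bibitem{Sinz} C.~Sinz. Towards an optimal CNF encoding of Boolean cardinality constraints. In \emph{Proc. CP}, 2005.

\bibitem{Stephenson} K.~Stephenson. \emph{Introduction to Circle Packing}. Cambridge University Press, 2005.

\bibitem{Th94} C.~Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B} 62, 1994.

\bibitem{Th95} C.~Thomassen. 3-list-coloring planar graphs of girth 5. \emph{J. Combin. Theory Ser. B} 64, 1995.

\bibitem{Thurston} W.~P. Thurston. \emph{The Geometry and Topology of Three-Manifolds}, Chapter 13. Princeton lecture notes.

\end{thebibliography}
\end{document}
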